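# The complexity of the Riemann map and of its boundary values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Riemann map of a simply connected domain, given by a pixel picture of its boundary, is computable in uniform TC⁰ on compact subsets of the disk. This matches the lower bound of Binder, Braverman and Yampolsky. Boundary values are much harder. For polynomial-time domains with a polynomial boundary connectivity function, computing $\varphi(1)$ is complete for probabilistic exponential time, PEXP. Hardness holds for Jordan domains that are $C^\infty$ except at one cusp, and it rules out polynomial-size circuits unconditionally. We also answer McNicholl's question on computing $\varphi(1)$ when $\varphi$ itself is given.

## 1. Introduction

Let $\Omega\subset\mathbb D$ be a simply connected domain and $a\in\Omega$. Let $\varphi=\varphi_{\Omega,a}:\mathbb D\to\Omega$ be the conformal map with $\varphi(0)=a$ and $\varphi'(0)>0$, and let $f=\varphi^{-1}$. Write $d(z)=\operatorname{dist}(z,\partial\Omega)$, let $\rho=(1-|f|^2)/|f'|$ be the conformal radius, and let $\omega_z$ be harmonic measure.

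Following [BBY], an *$m$-picture* of $\partial\Omega$ is a marking of the lattice $2^{-m}\mathbb Z[i]\cap[-2,2]^2$. A point $z$ must be marked if $d(z)<2^{-m}$ and unmarked if $d(z)\ge2^{1-m}$.

Following [M], $g:\mathbb N\to\mathbb N$ is a *boundary connectivity function* if any two distinct points of $\partial\Omega$ at distance at most $2^{-g(k)}$ are joined by an arc in $\partial\Omega$ of diameter less than $2^{-k}$. We may assume $g(k)\ge k$. If such a $g$ exists, then $\varphi$ extends continuously to $\overline{\mathbb D}$.

### Previous results

*The interior.* Hertling [H] determined when $\varphi$ is computable. Binder, Braverman and Yampolsky [BBY] studied its complexity. For $N\times N$ pictures they gave a randomized logarithmic-space algorithm. They also reduced MAJORITY to computing the conformal radius within $N^{-\gamma}$, for any $0<\gamma<1/2$. This places the problem between TC⁰ and BPL.

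Binder and Braverman [BB1] solved the underlying Dirichlet problem in deterministic space $O(\log N\sqrt{\log\log N})$. The recently announced equality L = BPL [O] would give logarithmic space. This leaves the gap TC⁰ ⊆ NC¹ ⊆ L.

For boundaries given by an oracle, [BBY] proved #P-hardness and Rettinger proved a matching upper bound (see [RY, §3]). That bound allows counting over $\operatorname{polylog}N$ bits, so it does not close the gap for pictures.

*The boundary.* McNicholl [M] proved that the boundary extension is computable from $\varphi$ and $g$. He asked for the complexity of computing $\varphi(1)$ from these data. Binder, Rojas and Yampolsky [BRY] characterized when the extension is computable. They also showed that its complexity can be arbitrarily high if the domain is merely computable. I know of no earlier completeness result for boundary values.

### Results

**Theorem A.** *There are DLOGTIME-uniform threshold circuits of constant depth and size $2^{O(n)}$ for the following tasks. Input points are rational with $O(n)$ bits.*

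1. *Given an $n$-picture and $a\in\Omega$, compute $\rho(a)$ within $O(2^{-n/2})$.*
2. *Given a $Cn$-picture and $a\in\Omega$ with $d(a)\ge2^{-n}$, compute within $2^{-n}$ the value $\varphi(\zeta)$ for $|\zeta|\le1-2^{-n}$, and the value $f(w)$ for $|f(w)|\le1-2^{-n}$. Here $C$ is an absolute constant.*

The size is polynomial in the number of pixels. So, with the lower bound of [BBY], their conformal radius problem is complete for TC⁰ under AC⁰ Turing reductions, for every $0<\gamma<1/2$.

Call a family $(\Omega_x,a_x)$, indexed by binary strings, *feasible* if there is a polynomial $p$ such that:

- $a_x$ is rational, is computable in time $p(|x|)$, and has $d(a_x)\ge2^{-p(|x|)}$;
- each pixel of an $m$-picture of $\partial\Omega_x$ is computable in time $p(|x|+m)$;
- $k\mapsto p(|x|+k)$ is a boundary connectivity function for $\Omega_x$.

Write $\varphi_x=\varphi_{\Omega_x,a_x}$. A language is in PEXP if it lies in PP after inputs of length $n$ are padded to length $2^{\operatorname{poly}(n)}$. Thus NEXP ⊆ PEXP ⊆ EXPSPACE.

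**Theorem B.**

1. *For every feasible family there are points $w(x,n)$, with $\operatorname{poly}(|x|+n)$ bits, such that $|w(x,n)-\varphi_x(1)|\le2^{-n}$ and the language $\{(x,1^n,i):\text{bit $i$ of $w(x,n)$ is }1\}$ is in PEXP.*
2. *There are a PEXP-complete language $A$, a constant $c>0$ and a feasible family such that, for all sufficiently long $x$,*
$$\operatorname{Im}\varphi_x(1)\ge c\,2^{-8|x|}\ \text{ if }x\in A,\qquad \operatorname{Im}\varphi_x(1)\le-c\,2^{-8|x|}\ \text{ if }x\notin A.$$
*Each $\partial\Omega_x$ is a Jordan curve that is $C^\infty$ except at one cusp, with connectivity function $2k+O(1)$. One may take all the base points equal. Alternatively, one may take all the domains equal.*

Since PEXP ⊄ P/poly [BFT], we obtain an unconditional lower bound.

**Corollary.** *There is a polynomial-time Jordan domain $\Omega$, smooth except at one cusp, such that no polynomial-size circuits compute $\varphi_{\Omega,a}(1)$ within $2^{-n}$ from an $n$-bit rational base point $a$. Boundary values of all feasible families are computable in exponential time if and only if EXP = PEXP.*

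The argument $1$ is known exactly, so this lower bound does not come from having to read many digits of the argument.

In McNicholl's question the map itself is given. Call $\varphi$ *polynomial-time* if $\varphi(\zeta)$ can be computed within $2^{-n}$, for $|\zeta|\le1-2^{-n}$, in time $\operatorname{poly}(n)$.

**Theorem C.** *For $z\in\mathbb C$ the following are equivalent.*

1. *$z=\varphi(1)$ for some polynomial-time conformal map $\varphi$ of $\mathbb D$ onto a bounded domain with a boundary connectivity function $g(k)=O(k)$.*
2. *$z$ can be computed within $2^{-n}$ in time $2^{O(n)}$.*

### Methods

The upper bounds in Theorems A and B start from Muller's walk on spheres [Mu]. On these domains it takes $O(m)$ steps to reach precision $2^{-m}$ [BB2]. Recording each step to that precision would take order $m^2$ bits in all. We record only $O(1)$ bits per step and integrate out the rest. Harmonic measure then becomes a sum of $2^{O(m)}$ simple terms.

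For the lower bound we encode a count by boundary bumps, as in [BBY]. Our bumps are doubly exponentially small, so a polynomial-time picture has exponential time to decide each one. A cusp then amplifies their total effect until it is visible in the first $O(|x|)$ digits of $\varphi(1)$.

## 2. Standard facts

The letters $C,c$ denote positive constants that may change from line to line.

**(F1) Koebe's estimates** [P, Ch. 1]. On $\Omega$ we have $d\le\rho\le4d$ and $\rho\le1$. Also
$$d(\varphi(\zeta))\ge d(a)(1-|\zeta|)^2/16.$$
If $z,z'\in\Omega$ are at hyperbolic distance at most $M$, then $d(z')+|z-z'|\le C_M\,d(z)$.

**(F2) Beurling's estimate** [GM, §III.9]. Brownian motion from $z\in\Omega$ leaves the disk $D(z,r)$ before leaving $\Omega$ with probability at most $C(d(z)/r)^{1/2}$.

**(F3) Short rays** [P, Cor. 4.18]. Suppose an arc $I\subset\partial\mathbb D$ has harmonic measure at least $1/4$ at $\zeta$. Then some hyperbolic geodesic ray from $\zeta$ to $I$ has $\varphi$-image of length at most $C\,d(\varphi(\zeta))$.

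**(F4) Arithmetic** [HAB]. Comparison, division, iterated addition and iterated multiplication of integers are in DLOGTIME-uniform TC⁰. By power series, so are the approximations of $\pi$, exponentials, logarithms and square roots used below.

**(F5) Counting.** GapP is the class of differences of #P functions. It contains exponential-length sums of polynomial-time integer functions and is closed under sums and products. A language is in PP exactly when it is the set where some GapP function is positive [FFK]. PP is closed under polynomial-time truth-table reductions [FR].

## 3. A quadrature formula for harmonic measure

Fix $m\ge1$ and put $\delta=2^{-m}$. Call a computation *shallow* if it is done by DLOGTIME-uniform threshold circuits of constant depth and size $2^{O(m)}$.

A *radius rule* is a function $R$ from the rational points of $\Omega$ to $\{0\}\cup\{2^{-j}:0\le j\le m+3\}$ such that
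$$R(z)=0\ \Rightarrow\ d(z)\le10\delta,\qquad R(z)>0\ \Rightarrow\ d(z)/48\le R(z)\le d(z)/2. \tag{1}$$
We use two such rules.

*From one $m$-picture.* Let $e$ be the distance from $z$ to the nearest marked point, so $|e-d(z)|\le2\delta$. If $e<8\delta$, put $R(z)=0$. Otherwise let $R(z)$ be the largest power of two not exceeding $e/4$. This rule satisfies (1) and is shallow.

*From pictures of orders $0,\dots,m$.* Find the least $j$ such that a lattice point of order $j$ nearest to $z$ is unmarked, with ties broken in a fixed way. Then $2^{-j-2}\le d(z)\le6\cdot2^{-j}$, and we put $R(z)=2^{-j-3}$. If there is no such $j$, then $d(z)\le3\delta$, and we put $R(z)=0$. This rule reads at most $m+1$ pixels.

**Proposition 1.** *Let $z\in\Omega$ be rational with $O(m)$ bits, and let $R$ be a radius rule. There is a set of records $\sigma$, coded by $O(m)$ bits, each with a rational weight $\widetilde W(\sigma)$ and a rational node $z(\sigma)$. Some records are called valid, and every Lipschitz function $b$ on $\overline{\mathbb D}$ satisfies*
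$$\Big|\int b\,d\omega_z-\sum_{\sigma\text{ valid}}\widetilde W(\sigma)\,b(z(\sigma))\Big|\le C\delta^{1/2}\big(\|b\|_\infty+\operatorname{Lip}b\big). \tag{2}$$
*Validity is a conjunction of $O(m)$ conditions $R(z_t)=r_t$. The numbers $z_t$, $r_t$, $z(\sigma)$ and $\widetilde W(\sigma)$ can be computed from $(z,\sigma)$ in time $\operatorname{poly}(m)$, and also by a shallow computation.*

**Proof.**

*Step 1: the walk.* Divide the unit circle into $1024$ equal arcs $I_j$ whose endpoints are the $1024$th roots of unity. Fix dyadic points $v_j$ with $|v_j|\le1$ and $|\xi-v_j|\le1/100$ for all $\xi\in I_j$.

Run a Brownian motion from $X_0=z_0=z$. Given $X_t$ and $z_t$, put $r_t=R(z_t)$. If $r_t=0$, stop. Otherwise continue the Brownian motion until it leaves $D(z_t,r_t)$. Write the exit point as
$$X_{t+1}=z_t+r_t\xi_t,\qquad \xi_t\in I_{j_t},$$
and put $z_{t+1}=z_t+r_tv_{j_t}$. Only the centres are rounded; the Brownian path is never altered.

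By (1), $r_t\le d\le49r_t$ on the closed disk $\overline D(z_t,r_t)\subset\Omega$, and this disk contains $z_{t+1}$. So if $r_{t+1}>0$, then $r_{t+1}/r_t\in\{2^{-5},\dots,2^4\}$ and
$$|X_{t+1}-z_{t+1}|\le r_t/100\le r_{t+1}/2. \tag{3}$$
Thus the walk is well defined, and every step starts in the inner half of its disk.

*Step 2: the walk is short.* We use a power of $\rho$ as a strong barrier, in the spirit of Ancona [A]. Direct calculation gives $\Delta\log\rho=-4/\rho^2$. Bieberbach's inequality $|a_2|\le2$ gives $|\nabla\rho|\le4$. Hence $V=\rho^{1/8}$ satisfies
$$\Delta V=V\Big(\tfrac18\Delta\log\rho+\tfrac1{64}|\nabla\log\rho|^2\Big)\le-\frac{V}{4\rho^2}.$$
On $D(z_t,r_t)$ we have $r_t\le\rho\le196r_t$, so $\Delta V\le-cV(X_t)/r_t^2$ there. By (3), the expected exit time is $(r_t^2-|X_t-z_t|^2)/2\ge3r_t^2/8$. Dynkin's formula gives an absolute $\kappa<1$ such that
$$\mathbb E[V(X_{t+1})\mid\text{the past}]\le\kappa V(X_t)\qquad\text{whenever }r_t>0.$$
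Now $V(X_0)\le1$, and $V(X_t)\ge(\delta/8)^{1/8}$ whenever $r_t>0$. So the walk makes more than $T$ steps with probability at most $(8/\delta)^{1/8}\kappa^T$. Fix $T=Cm$ so that this is at most $\delta$.

*Step 3: records.* A record is a sequence $\sigma=(r_0,j_0,\dots,r_{s-1},j_{s-1})$ with $0\le s\le T$. Here $r_0\in\{2^{-j}:0\le j\le m+3\}$, and each ratio $r_{t+1}/r_t$ lies in $\{2^{-5},\dots,2^4\}$. Coding the ratios describes $\sigma$ by $O(m)$ bits.

A record determines centres $z_t=z+\sum_{i<t}r_iv_{j_i}$. Put $z(\sigma)=z_s$ and $r_s=0$. Call $\sigma$ valid if $R(z_t)=r_t$ for $0\le t\le s$. The value of $R$ outside $\Omega$ is irrelevant, because the first failed condition occurs at a centre in $\Omega$.

For valid $\sigma$, let $W(\sigma)$ be the probability that the walk has record $\sigma$. On that event $d(z_s)\le10\delta$ and $|X_s-z_s|\le\delta$. Integrating (F2) over $0<r<2$ shows that the conditional expected distance from $z_s$ to the point where the Brownian motion leaves $\Omega$ is at most $C\delta^{1/2}$. With Step 2, this proves (2) with $W$ in place of $\widetilde W$.

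*Step 4: weights.* There are $2^{O(m)}$ records, so it suffices to approximate each $W(\sigma)$ within $2^{-C'm}$ for a large constant $C'$. If $s=0$, the weight is $1$.

Otherwise put $\lambda_t=r_t/r_{t+1}$ for $t<s-1$, and $\lambda_{s-1}=1$. Put $y_0=0$ and $y_{t+1}=\lambda_t(\xi_t-v_{j_t})$, so $|y_t|\le1/2$. Let $d\xi$ be normalized arc length and $P$ the Poisson kernel. By the strong Markov property,
$$W(\sigma)=\int_{I_{j_0}}\!\cdots\int_{I_{j_{s-1}}}\ \prod_{t<s}P(y_t,\xi_t)\,d\xi_t .$$
This expression does not involve $\Omega$, and we use it for every record.

Write $e_k(y)=y^k$ for $k\ge0$ and $e_k(y)=\bar y^{|k|}$ for $k<0$. Then $P(y,\xi)=\sum_ke_k(y)\xi^{-k}$. Truncating each series to $|k|\le J$ changes $W$ by at most $s3^s2^{1-J}$, so $J=O(m)$ suffices. The truncated integral is the $(0,0)$ entry of the matrix product $M_0M_1\cdots M_{s-1}$, where
$$M_t(k,l)=\int_{I_{j_t}}\xi^{-k}\,e_l\big(\lambda_t(\xi-v_{j_t})\big)\,d\xi,\qquad|k|,|l|\le J.$$

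These entries have modulus at most $1$. By the binomial theorem, each is an explicit combination of the elementary integrals $\int_{I_j}\xi^q\,d\xi$. So the entries can be approximated within $2^{-Cm^2}$ in polynomial time and, by (F4), shallowly. This changes the product by at most $(2J+1)^s\,s2^s\,2^{-Cm^2}$, which is small enough for large $C$. Let $\widetilde W(\sigma)$ be the real part of the $(0,0)$ entry of the approximate product. It is computable in polynomial time.

For a shallow computation, split the product into blocks of at most $\lceil\sqrt T\rceil$ matrices. An entry of a block product is a sum of at most
$$(2J+1)^{\lceil\sqrt T\rceil}=2^{O(m)}$$
products of entries, so it is shallow by (F4). Multiply the at most $\lceil\sqrt T\rceil$ blocks in the same way. ∎

## 4. The interior: proof of Theorem A

For $w\in\mathbb D\setminus\partial\Omega$ and $z\in\Omega$, put $h_w(z)=\int\log|\xi-w|\,d\omega_z(\xi)$. For $w\ne a$, put
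$$Q(w)=2\,\partial_zh_w(a)+\frac1{w-a}.$$

**Lemma 2.** *We have $\log\rho(a)=h_a(a)$, and*
$$\rho(a)Q(w)=\begin{cases}1/f(w)-\overline{f(w)},&w\in\Omega,\\0,&w\notin\overline\Omega.\end{cases} \tag{4}$$
*Let $\eta=2^{-l}$ with $l\ge1$, and suppose $d(a),d(w)\ge\eta$. Then $Q(w)$ is given within $O(\eta^2)$ by $1/(w-a)$ plus an explicit linear combination of three sums as in (2), with $m=16l$.*

**Proof.** If $w\notin\overline\Omega$, then $h_w(z)=\log|z-w|$. If $w\in\Omega$, the formula for Green's function gives
$$h_w(z)=\log|z-w|-\log\left|\frac{f(z)-f(w)}{1-\overline{f(w)}f(z)}\right|.$$
Taking $w=a$ and letting $z\to a$ gives the first claim. Differentiating at $z=a$, where $f(a)=0$ and $f'(a)=1/\rho(a)$, gives (4).

The function $b(\xi)=\log\max(|\xi-w|,\eta)$ equals $\log|\xi-w|$ on $\partial\Omega$. Its supremum norm and Lipschitz constant are $O(1/\eta)$. So (2) gives $h_w$ within $O(\eta^7)$ at the three points $a$, $a+\eta^5$ and $a+i\eta^5$. The second derivatives of the harmonic function $h_w$ are $O(\eta^{-3})$ on $D(a,\eta/2)$. The two difference quotients therefore give $\nabla h_w(a)$ within $O(\eta^2)$. ∎

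**Proof of Theorem A.** Use the first radius rule. Sums as in (2) are then shallow: we process all records in parallel and add.

*Part 1.* Take $m=n$ and $r=R(a)$. If $r<\delta^{1/2}$, then $\rho(a)=O(\delta^{1/2})$ and we output $0$. Otherwise apply (2) to $b(\xi)=\log\max(|\xi-a|,r)$. This gives $\log\rho(a)$ within $O(\delta^{1/2}/r)$. Since $\rho(a)=O(r)$, it gives $\rho(a)$ within $O(\delta^{1/2})$.

*Part 2.* Put $\varepsilon=2^{-n}$; we may assume $n$ is large. For $w\in\Omega\setminus\{a\}$, solving (4) gives $f(w)=\Theta(K)$, where $K=\rho(a)Q(w)$ and
$$\Theta(K)=\frac{2\overline K}{|K|\big(|K|+\sqrt{|K|^2+4}\big)}.$$
The derivative of $\Theta$ is $O(1/|K|)$. Given $w\in\mathbb D$, run the following procedure.

1. If $|w-a|<\varepsilon^6$, return $0$.
2. Estimate $d(w)$ within $\varepsilon^5$. Reject if the estimate is below $2\varepsilon^4$.
3. Compute $\widetilde K$ within $\varepsilon^6$ of $\rho(a)Q(w)$. Reject if $|\widetilde K|<\varepsilon/4$.
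4. Return $\Theta(\widetilde K)$, computed within $\varepsilon^5$.

By Part 1 and Lemma 2, this is shallow with $m=Cn$. If it returns a value, then $w\in\Omega$ and the value is within $O(\varepsilon^5)$ of $f(w)$. This follows from the Schwarz lemma in step 1 and from (4) in step 4.

The procedure returns a value whenever $w\in\Omega$ and $|f(w)|\le1-\varepsilon/2$. Indeed, in that case $d(w)\ge\varepsilon^3/64$ by (F1), and $|K|\ge\varepsilon/2$. This computes $f$.

To compute $\varphi(\zeta)$, run the procedure in parallel on all points of $\varepsilon^7\mathbb Z[i]\cap\mathbb D$. Output the first $w$ whose returned value is within $\varepsilon^3$ of $\zeta$.

Such a point exists. We have $d(\varphi(\zeta))\ge\varepsilon^3/16$, so by the Schwarz lemma the lattice point nearest $\varphi(\zeta)$ satisfies $|f(w)-\zeta|\le32\varepsilon^4$. Conversely, any output satisfies $|f(w)-\zeta|\le2\varepsilon^3$. Since $|\varphi'|\le2/\varepsilon$ on $D(0,1-\varepsilon/2)$, it satisfies $|w-\varphi(\zeta)|\le4\varepsilon^2\le\varepsilon$. ∎

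## 5. Boundary values are in PEXP

The next lemma is a quantitative form of the classical crosscut argument, which is also used in [M].

**Lemma 3.** *Let $g$ be a boundary connectivity function, and suppose $d(a)>2^{1-k}$.*

1. *There is an absolute $c_0>0$ such that, if $0<r<1$ and $d(\varphi(r))\le c_02^{-g(k)}$, then $\operatorname{diam}\varphi([r,1])\le2^{1-k}$.*
2. *For $0<\eta<d(a)$, let $r_\eta$ be the least $r>0$ with $d(\varphi(r))=\eta$. Then $1-r_\eta\ge\exp(-C/\eta^2)$.*

**Proof.** (1) Consider the images of the two arcs $\{e^{\pm i\theta}:\pi/4\le\theta\le3\pi/4\}$ under $\zeta\mapsto(\zeta+r)/(1+r\zeta)$. Each has harmonic measure $1/4$ at $r$. The two rays from (F3) form a crosscut $\Gamma$ of $\mathbb D$ that separates $[0,r)$ from $(r,1)$. For small $c_0$, the length of $\varphi(\Gamma)$ is at most $2^{-g(k)}$.

If the endpoints of $\varphi(\Gamma)$ differ, join them in $\partial\Omega$ by an arc of diameter less than $2^{-k}$. In either case we obtain a Jordan curve $J$ of diameter at most $2^{1-k}$ that meets $\partial\Omega$.

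Both components of $\Omega\setminus\varphi(\Gamma)$ avoid $J$. Every neighbourhood of $\varphi(r)$ meets both the inside and the outside of $J$. So one component lies inside $J$ and the other outside. Since $d(a)>2^{1-k}$, the point $a$ is outside. Hence $\varphi((r,1))$ is inside.

(2) Choose points along $\varphi([0,r_\eta])$ at hyperbolic spacing $2$. The hyperbolic unit disks about them are disjoint, and each contains a Euclidean disk of radius $c\eta$. Since $\Omega$ has area at most $\pi$, there are $O(\eta^{-2})$ such points. So $[0,r_\eta]$ has hyperbolic length $O(\eta^{-2})$. ∎

**Proof of Theorem B(1).** Following the radius step by step would use exponentially many adaptive counting queries, which is not known to stay within PEXP. Instead we locate $\varphi(1)$ by nonadaptive sign tests.

Fix $(x,n)$ and drop the subscript $x$. Put $k=n+p(|x|)+3$ and $\eta=c_12^{-g(k)}$, where $c_1$ is a small absolute power of two. By Lemma 3(2), we can take $\varepsilon=2^{-C/\eta^2}\le\eta/4$ with $1-r_\eta\ge\varepsilon$. By (F1), $1-r_\eta\le1/100$ if $c_1$ is small. Both $1/\eta$ and $\log(1/\varepsilon)$ are at most $2^{\operatorname{poly}(|x|+n)}$.

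In exponential time, estimate $d(w)$ within $\eta/10$ for every $w\in(\eta/128)\mathbb Z[i]\cap\mathbb D$. Call $w$ a *candidate* if its estimate lies in $[\eta/2,2\eta]$. Using Theorem A(1), also compute a dyadic $\tilde\rho$ with $\lambda:=\tilde\rho/\rho(a)\in[0.9,1.1]$.

For a candidate $w$, put $K=\tilde\rho\,Q(w)$. Lemma 2, with parameter $\varepsilon^2$ and the second radius rule, gives an approximation $\widetilde K$ with $|\widetilde K-K|\le\varepsilon^3$. We round all its summands to a common dyadic precision of $O(\log(1/\varepsilon))$ bits. Say that $w$ *passes* if
$$\varepsilon\le\operatorname{Re}\widetilde K\le1\qquad\text{and}\qquad|\operatorname{Im}\widetilde K|\le(\operatorname{Re}\widetilde K)^2. \tag{5}$$
By (4), if $w\in\Omega$ and $f(w)=te^{i\theta}$ with $|\theta|\le\pi$, then
$$K=\lambda(1/t-t)e^{-i\theta}. \tag{6}$$

*Some candidate passes.* Put $u=1-r_\eta\in[\varepsilon,1/100]$. The lattice point $w$ nearest $\varphi(r_\eta)$ is within $\eta/100$ of it, so $w$ is a candidate. By the Schwarz lemma on $D(\varphi(r_\eta),\eta)$,
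$$|f(w)-r_\eta|\le\tfrac1{100}|1-r_\eta f(w)|.$$
Hence $|f(w)-r_\eta|\le u/40$ and $|\theta|\le u/30$. By (6), $1.7u\le\operatorname{Re}K\le2.3u$ and $|\operatorname{Im}K|\le u^2/10$. So (5) holds.

*Every passing candidate is close to $\varphi(1)$.* If $w$ passes, then $K\ne0$, so $w\in\Omega$ by (4). Condition (5) gives $|K|\le2$ and $|\theta|\le3|K|$. By (6), $t$ is bounded away from $0$ and $|\theta|\le C(1-t)$.

Thus $w$ is at bounded hyperbolic distance from $\varphi(t)$. By (F1), $d(\varphi(t))+|w-\varphi(t)|\le C\eta$. For small $c_1$, Lemma 3(1) gives
$$|w-\varphi(1)|\le C\eta+2^{1-k}\le2^{-n}.$$

*Complexity.* Let $w(x,n)$ be the first passing candidate. Pad the input to a sufficiently large length $2^{\operatorname{poly}(|x|+n)}$. The candidates, the number $\tilde\rho$ and each summand of $\widetilde K$ are then computable in polynomial time. Records have polynomial length.

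After clearing the common denominator, $\operatorname{Re}\widetilde K$ and $\operatorname{Im}\widetilde K$ are therefore GapP functions of $w$ and the padded input. Condition (5) consists of four polynomial inequalities in these functions, so it amounts to four PP queries. Each bit of $w(x,n)$ is thus computed by a polynomial-time truth-table reduction to PP. By (F5), the padded language is in PP. ∎

## 6. Boundary values are PEXP-hard

### 6.1. Geodesics in a bent strip

Write $s=t+iy$. For a smooth real function $\beta$ with $\|\beta\|_{C^3}\le c_2$, where $c_2$ is a small absolute constant, put
$$S_\beta=\{t+iy:|y+\beta(t)|<\pi/2\}.$$
Let $F=u+iv:S_\beta\to S_0$ be a conformal map that preserves each of the two ends.

The function $\psi=v-y$ is bounded and harmonic, and equals $\beta(t)$ on both walls. The maximum principle and the interior and boundary Schauder estimates [GT, Ch. 6] give
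$$|\psi|+|\nabla\psi|\le C\|\beta\|_{C^3}\quad\text{on }\overline{S_\beta}.$$
Since $F'=1+\psi_y+i\psi_t$, we may assume $|F'-1|\le1/10$. For real $b$, put
$$\alpha=\psi(b)+\arg F'(b).$$
We may also assume $|\alpha|\le1/10$ and $|\psi|\le1/10$.

**Lemma 4.** *Suppose $\alpha\ne0$. The hyperbolic geodesic of $S_\beta$ that leaves $b$ in the positive real direction ends at a point $s_*$ with*
$$\operatorname{sgn}\operatorname{Im}s_*=\operatorname{sgn}\alpha,\qquad1\le|\operatorname{Im}s_*|\le2,\qquad b\le\operatorname{Re}s_*\le b+2\log(1/|\alpha|).$$

**Proof.** The map $\exp(F-u(b))$ sends $S_\beta$ onto the right half-plane. The image geodesic leaves $e^{i\psi(b)}$ in direction $e^{i\alpha}$, along a circle centred on the imaginary axis. It ends at $iY$, where
$$Y=\sin\psi(b)+\cos\psi(b)\cot(\alpha/2).$$
Thus $Y$ has the sign of $\alpha$, and $1/|\alpha|\le|Y|\le3/|\alpha|$. So $s_*$ lies on the wall of that sign, and $u(s_*)-u(b)=\log|Y|$.

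Put $\Delta=\operatorname{Re}s_*-b$. Integrating $F'$ along the real axis and then vertically gives $\big|\log|Y|-\Delta\big|\le(|\Delta|+2)/10$. The bounds on $\Delta$ follow. ∎

**Lemma 5.** *Let $\gamma$ be supported in $[0,1]$, and put $M=\|\gamma\|_{C^3}$. Suppose that $L\ge3$ and $\beta(b+t)=\gamma(t)$ for $|t|\le L$. Then*
$$\alpha=\frac1\pi\int\gamma(t)\,\frac{1+\tanh t}{\cosh t}\,dt+O\big(LM^2+e^{-L/2}\big).$$

**Proof.** Translate so that $b=0$. Put $E=LM^2+e^{-L/2}$; we may assume $E\le1$. Let $\psi_0$ be the bounded harmonic function on $S_0$ that equals $\gamma(t)$ on both walls. Then $|\nabla\psi_0|\le CM$ on $\overline{S_0}$. The Poisson formula for the strip gives
$$\psi_0(t)=\frac1\pi\int\frac{\gamma(\tau)}{\cosh(t-\tau)}\,d\tau\qquad(t\in\mathbb R). \tag{7}$$

The function $\psi_1(s)=\psi_0(s/(1+M))$ is harmonic on $U=S_\beta\cap\{|t|<L\}$. For $s$ on the upper or lower wall of $U$, the point $s/(1+M)$ is within $CLM$ of $t\pm i\pi/2$. Hence $|\psi-\psi_1|\le CLM^2$ on these walls. On the two vertical sides, $|\psi-\psi_1|\le1$.

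The harmonic function $\cosh(t/2)\cos(y/2)$ is at least $\frac12\cosh(t/2)$ on $U$. By the maximum principle,
$$|\psi-\psi_1|\le CLM^2+Ce^{-L/2}\cosh(t/2)\cos(y/2)\quad\text{on }U.$$
So $\psi-\psi_1=O(E)$ on $|s|\le1$, and its gradient at $0$ is also $O(E)$.

Finally, $\nabla\psi_1(0)=\nabla\psi_0(0)+O(M^2)$ and $\arg F'(0)=\psi_t(0)+O(|\nabla\psi(0)|^2)$. Therefore $\alpha=\psi_0(0)+\partial_t\psi_0(0)+O(E)$. Now apply (7). ∎

### 6.2. Encoding a computation

Put $N=2^{|x|}$. There are a PEXP-complete language $A$ and signs $\chi(x,j)\in\{\pm1\}$, for $0\le j<2^N$, with the following properties. The signs are computable in time $\operatorname{poly}(N)$, and
$$G(x)=\sum_j\chi(x,j)\ne0,\qquad x\in A\iff G(x)>0.$$
For example, take the padded acceptance problem for probabilistic machines with a time bound written in binary, with ties broken towards rejection.

Let $B(t)=\exp(-1/(t(1-t)))$ on $(0,1)$, and $B=0$ elsewhere. For $|x|$ above a large constant, put
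$$\gamma_x(t)=2^{-N^2}\sum_{0\le j<2^N}\chi(x,j)\,B(8^Nt-j).$$
For shorter $x$, put $\gamma_x=0$. The bumps do not overlap, the support lies in $[0,4^{-N}]$, and
$$\|\gamma_x\|_{C^k}\le C_k\,2^{-N^2+3kN}. \tag{8}$$

For an integer $q\ge1$, put $b(q)=\log(e^q-1)\in(q-1,q)$. Let $\langle x\rangle\in[N,2N)$ be the integer with binary expansion $1x$. We treat two constructions together.

- **Fixed base point.** Put $q_x=1$ and $\beta_x(t)=\gamma_x(t-b(1))$.
- **Fixed domain.** Put $q_x=\langle x\rangle^4$ and $\beta_x(t)=\sum_{x'}\gamma_{x'}(t-b(q_{x'}))$. This function does not depend on $x$.

In the second construction, $b(q_x)$ is at distance at least $N^3-1$ from every other $b(q_{x'})$. So in both constructions $\|\beta_x\|_{C^3}\le c_2$, and Lemma 5 applies with $b=b(q_x)$, $\gamma=\gamma_x$ and $L=4N^2$.

The weight in Lemma 5 is $1+O(4^{-N})$ on the support of $\gamma_x$. By (8), the error term is $O(N^22^{-2N^2+18N})$. Hence
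$$\alpha=\frac{\int B}{\pi}\,2^{-N^2-3N}\big(G(x)+O(2^{-N})\big).$$
For long $x$, therefore, $\alpha$ has the sign of $G(x)$, and $\log(1/|\alpha|)\le N^2$. Lemma 4 gives
$$\operatorname{sgn}\operatorname{Im}s_*=\operatorname{sgn}G(x),\qquad1\le|\operatorname{Im}s_*|\le2,\qquad0\le\operatorname{Re}s_*\le CN^4. \tag{9}$$

### 6.3. From the strip to a cusp

On $|\operatorname{Im}s|\le2$, define
$$\ell(s)=2+\log(1+e^s),\qquad\Psi(s)=-1/\ell(s).$$
There $|1+e^s|\ge\sin2>0.9$. So $\Psi$ is injective and holomorphic, with values in $\mathbb D$, and $\Psi'>0$ on $\mathbb R$. Put
$$\Omega_x=\Psi(S_{\beta_x}),\qquad a_x=\Psi(b(q_x))=-\frac1{2+q_x}.$$

The curve $\varphi_x([0,1))$ is the geodesic that leaves $a_x$ in the positive real direction. Hence $\varphi_x(1)=\Psi(s_*)$, and
$$\operatorname{Im}\varphi_x(1)=\frac{\arg(1+e^{s_*})}{|\ell(s_*)|^2}.$$
Since $|e^{s_*}|\ge1$, the numerator has the sign of $\operatorname{Im}s_*$ and modulus at least $|\operatorname{Im}s_*|/2$. By (9), $\operatorname{Im}\varphi_x(1)$ has the sign of $G(x)$ and modulus at least $cN^{-8}$. These are the inequalities in Theorem B(2). It remains to check the geometry and feasibility.

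*Base points.* Koebe's theorem gives $d(a_x)\ge c\Psi'(b(q_x))\ge cN^{-8}$.

*Geometry.* The function $\beta_x$ vanishes for $t\le0$. So the walls over $t\le0$, together with the point $\Psi(-\infty)=-1/2$, give the analytic arc $-1/(2+\log(1+iy))$, $|y|\le1$.

Parametrize the walls over $t\ge0$ by $\tau=1/(1+t)$. Their images are
$$\Gamma_\pm(\tau)=\frac{-\tau}{1+(1\pm i\pi/2)\tau+E_\pm(\tau)},\qquad0\le\tau\le1,$$
where $E_\pm=\tau\big(\log(1+e^{-s})-i\beta_x(t)\big)$. By (8), every derivative of $\beta_x$ decays faster than any power of $t$, uniformly in $x$. So $E_\pm$ is smooth and vanishes to infinite order at $\tau=0$. Thus
$$\Gamma_\pm(\tau)=-\tau+(1\pm i\pi/2)\tau^2+O(\tau^3).$$

The boundary is therefore a Jordan curve, regular and $C^\infty$ except for a cusp at $0$. Its three parametrized arcs are bi-Lipschitz, uniformly in $x$. Points $z,z'$ on opposite sides of the cusp satisfy $|z-z'|\ge c\max(|z|,|z'|)^2$. Hence any two boundary points are joined by a boundary arc of diameter at most $C|z-z'|^{1/2}$. So $2k+C$ is a connectivity function.

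*Pictures.* We first evaluate $\beta_x(t)$ within $2^{-m}$. Find the string $x'$, if any, whose bumps lie near $t$, and put $N'=2^{|x'|}$. If $N'^2>m$, return $0$. Otherwise $N'\le\sqrt m$, and the $O(1)$ relevant signs can be computed in time $\operatorname{poly}(m)$.

So the three parametrizations are computable within $2^{-m}$ in time $\operatorname{poly}(|x|+m)$. To decide a pixel, subdivide their parameter intervals repeatedly. At level $j$, keep only the intervals whose midpoint has image within $C2^{-j}$ of the pixel. By the bi-Lipschitz property, $O(1)$ intervals survive at each level. After $m+O(1)$ levels, with $C$ fixed large enough, the surviving midpoints decide the pixel.

The family is feasible, and Theorem B is proved. ∎

## 7. When the map is given: proof of Theorem C

**(1) ⇒ (2).** Rescale so that the image lies in $\mathbb D$. Lemma 3 does not use the normalization $\varphi'(0)>0$. Applying it with $\eta=c_02^{-g(k)}$ gives, for large $k$,
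$$|\varphi(1)-\varphi(r)|\le2^{1-k}\qquad\text{for }r=1-2^{-C4^{g(k)}}.$$
One evaluation of $\varphi$ at this point takes time $2^{O(g(k))}$. We may take $g$ to be a linear function, which gives (2).

**(2) ⇒ (1).** Compute dyadic points $z_k$ with $|z-z_k|\le8^{-k}$ in time $2^{O(k)}$. Let $\Lambda(s)=1/(1+e^{-s})$. On $S_0$ we have $\operatorname{Re}e^{-s}>0$, so
$$\tfrac12\min(1,e^t)\le|\Lambda(s)|\le\min(1,e^t),\qquad|\Lambda'(s)|=|\Lambda(s)\Lambda(-s)|\le e^{-|t|}.$$
For a large constant $k_0$, define on $S_0$
$$E(s)=z_{k_0}+\sum_{k\ge k_0}(z_{k+1}-z_k)\,\Lambda(s-2^k),\qquad\Phi=\Psi+E.$$
Since $\Psi'=\Lambda/\ell^2$ and $|\ell(s)|\le C(1+\max(t,0))$, we have $|\Lambda'(s-2^k)|\le C4^k|\Psi'(s)|$. Hence
$$|E'|\le C2^{-k_0}|\Psi'|\quad\text{on }S_0.$$

The domain $D_0=\Psi(S_0)$ is smooth away from its cusp. Near the cusp it is the region between two Lipschitz graphs. So any two of its points are joined inside it by a path of length at most $C$ times their distance.

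For large $k_0$, the map $E\circ\Psi^{-1}$ is therefore $\frac12$-Lipschitz on $D_0$. So $\Phi\circ\Psi^{-1}$ extends to a bi-Lipschitz map of $\overline{D_0}$. It follows that
$$\varphi(\zeta)=\Phi\Big(\log\frac{1+\zeta}{1-\zeta}\Big)$$
maps $\mathbb D$ conformally onto a bounded Jordan domain with connectivity function $2k+C$. Letting $t\to+\infty$ and using dominated convergence gives $\varphi(1)=z$.

If $|\zeta|\le1-2^{-n}$, then $e^t\le2^{n+1}$. So the terms with $2^k>3n+3$ contribute less than $2^{-n-1}$ in total. Each of the remaining $O(\log n)$ coefficients is computable in time $2^{O(k)}=\operatorname{poly}(n)$. Thus $\varphi$ is polynomial-time. ∎
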